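\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Locating the low-lying eigenfunctions\\ via the effective potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuous Anderson model on a cube of side $L$ and ask whether the deepest wells of the effective potential $1/u$ carry the lowest eigenfunctions. We answer this in every dimension for single-site distributions with a power law at zero, including the uniform distribution. Let $s=\log(L^d/n)\to\infty$. The $m$ deepest wells carry almost none of the mass of the first $n$ eigenfunctions if $\log(m/n)\le(c_d-\eps)s/\log s$, and almost all of it if $\log(m/n)\ge(c_d+\eps)s/\log s$. The constant $c_d>0$ is explicit and depends only on the dimension. In particular, with probability tending to one, the ground state is not located at the minimum of $1/u$. For the 1-d Anderson Bernoulli model we prove the opposite: the deepest wells locate the lowest eigenfunctions in the correct order.
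\end{abstract}

\tableofcontents

\section{Introduction}

The localization landscape of Filoche and Mayboroda \cite{FM} is the solution $u$ of $Hu=1$. Its reciprocal $W=1/u$ is called the effective potential \cite{PRL,CPDE}. For $H=-\Delta+V$ with an Anderson type potential, Arnold, David, Filoche, Jerison and Mayboroda \cite{SIAM} proposed to read the bottom of the spectrum from the local minima $x_1,x_2,\dots$ of $W$, ordered by their values $W_i=W(x_i)$. Their rule has two parts:
\begin{gather}
\lambda_n\approx(1+d/4)\,W_n,\label{eq:ruleE}\\
\text{the first $n$ eigenfunctions are located at }x_1,\dots,x_n.\label{eq:ruleL}
\end{gather}
They tested both parts numerically, in particular for uniform and Bernoulli potentials, and noted that nearly equal minima are sometimes permuted.

In this paper we determine to what extent \eqref{eq:ruleL} holds on the cube $(0,L)^d$ as $L\to\infty$. For the uniform distribution it fails in every dimension, whenever $n=o(L^d)$. The eigenfunctions do sit in wells of $W$, but to find the first $n$ of them one has to inspect
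\[
n\exp\Big((c_d+o(1))\frac{s}{\log s}\Big)\ \text{ wells},\qquad s=\log\frac{L^d}{n}.
\]
This number is both necessary and sufficient. For the Bernoulli distribution in dimension one, we show that \eqref{eq:ruleL} is correct for each fixed $n$, including the order.

The closest earlier work concerns \eqref{eq:ruleE}. Chenn, Wang and Zhang \cite{CWZ} proved that $\lambda_1/W_1\to\pi^2/8$ in dimension one when the distribution has an atom at zero, and gave a heuristic pairing of excited states with wells in the Bernoulli case. S\'anchez-Mendoza \cite{SM} conjectured the limit of $\lambda_1/W_1$ for the lattice model in all dimensions. He proved the lower bound, and the full conjecture for $d=1$. The landscape law \cite{DFM} compares counting functions, and \cite{DGM} studies $u$ as a random field. The Agmon estimates of \cite{CPDE} confine an eigenfunction near the whole set $\{W\le\lambda+\delta\}$, but do not say which of its many wells are occupied. Iterated landscapes were proposed in \cite{Sk} to improve the predictions. We are not aware of an earlier proof or disproof of \eqref{eq:ruleL} in the large volume limit.

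The reason for the failure is as follows. A low eigenvalue and a high peak of $u$ are both produced by a large ball on which $V$ is tiny. The first responds to this tiny potential with weight $\phi^2$, where $\phi$ is the ground state of the ball. The second responds with weight $Gu_B$, the product of the Green function and the torsion function of the ball. The most likely potential is inversely proportional to the weight, so the two rare events select different profiles inside the ball. The constant $c_d$ measures the discrepancy between them.

This effect is invisible in the leading order of the Lifshitz tail, which is known from \cite{DV,Sz,BK}; see also \cite{LN} for a physicists' treatment of the corrections. We use coarse graining and rearrangement in the spirit of those works, but carry them to the next order. The main difficulty is to show that a well with a low eigenvalue has a peak of $u$ that is \emph{high} enough, since rearrangement bounds $u$ only from above. We obtain this by transplanting a radial function onto the level sets of the ground state, a device going back to P\'olya, Szeg\H o and Kohler-Jobin \cite{KJ}.

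Below, $C$ and $c$ denote positive constants independent of $L$, which may change from line to line. Terms $o(1)$ are deterministic and uniform as $L\to\infty$, and ``w.h.p.'' means with probability tending to one. Section \ref{sec:main} states the results and Section \ref{sec:proof} proves them. Section \ref{sec:const} evaluates the constants for $d=1$.

\section{Main results}\label{sec:main}

Let $d\ge1$, let $L$ be a positive integer, and let $\Om=(0,L)^d$. We consider
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad V=\sum_{j\in\Z^d}\omega_j\one_{j+[0,1)^d},
\end{equation}
on $\Om$ with Dirichlet boundary conditions, where the $\omega_j\ge0$ are i.i.d. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues and $\psi_1,\psi_2,\dots$ orthonormal eigenfunctions. Let $u=H^{-1}1$, extended by zero, and let $W=1/u$.

We count local minima at the resolution of one cell. Call $x\in\Om$ a \emph{peak} if $u(x)\ge u(x')$ whenever $|x-x'|\le1$. Let $x_1$ be a peak with the least value of $W$. Let $x_{i+1}$ be a peak with the least value of $W$ among those at distance at least $1$ from $x_1,\dots,x_i$. Ties are broken lexicographically. Put $W_i=W(x_i)$. Every peak lies within distance $1$ of some $x_i$ at which $W$ has the same value. The proportion of the first $n$ eigenfunctions captured by the $m$ deepest wells is
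\[
\mathcal M(n,m,\rho)=\frac1n\sum_{k=1}^n\int_{\bigcup_{i\le m}B(x_i,\rho)}\psi_k^2 .
\]
If there are fewer than $m$ points $x_i$, we use all of them.

Our main assumption is that, for some $c_0,\kappa,\alpha>0$,
\begin{equation}\label{eq:F}
\P(\omega_0\le t)=c_0t^\kappa\big(1+O(t^\alpha)\big)\qquad\text{as }t\downarrow0 .
\end{equation}
This covers the uniform distribution on $[0,b]$ for every $b>0$.

Let $B$ be the unit ball and write $\av h=|B|^{-1}\int_Bh$. Let $\mu$ be the first Dirichlet eigenvalue of $B$ and $\phi$ the positive $L^2$-normalized eigenfunction. Let $u_B=(1-|y|^2)_+/(2d)$, and let $G$ be the Green function of $B$ with pole at $0$. Define
\begin{equation}\label{eq:PQ}
P=\frac{d|B|}{2\mu}\phi^2,\qquad Q=d^2|B|\,Gu_B,\qquad
\gamma_d=\Big\langle\frac QP-1-\log\frac QP\Big\rangle .
\end{equation}
Both $P$ and $Q$ are comparable to $(1-|y|)^2$ away from the origin, and $Q$ is integrable, so $\gamma_d<\infty$. Since $P$ is smooth at the origin and $Q$ is not, $\gamma_d>0$.

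\begin{theorem}\label{thm:1}
Assume \eqref{eq:F}. Let $n=n(L)\ge1$ satisfy $s:=\log(L^d/n)\to\infty$, and put
\[
\sigma=\frac{d\,s}{2\log s},\qquad \rho_s=\Big(\frac{\sigma}{\kappa|B|}\Big)^{1/d}.
\]
Fix $A\ge5$ and $\eps>0$, and let $m=m(L)$ and $\rho=\rho(L)\in[\rho_s,s^A]$. Then, in probability as $L\to\infty$,
\[
\mathcal M(n,m,\rho)\longrightarrow
\begin{cases}
0&\text{if }\ m\le n\,e^{(\gamma_d-\eps)\sigma},\\
1&\text{if }\ m\ge n\,e^{(\gamma_d+\eps)\sigma}.
\end{cases}
\]
\end{theorem}

Thus $c_d=d\gamma_d/2$, whatever the distribution in \eqref{eq:F}. The radius $\rho_s$ is asymptotically that of a single well, and enlarging it to any power of $s$ does not move the threshold. The choice $m=n$ disproves \eqref{eq:ruleL}. The choice $n=1$ gives the following.

\begin{corollary}
Assume \eqref{eq:F}, and let $\rho=\log L$ and $m=\lfloor\exp(t\log L/\log\log L)\rfloor$. The mass of the ground state in $\bigcup_{i\le m}B(x_i,\rho)$ tends in probability to $0$ if $0\le t<d^2\gamma_d/2$, and to $1$ if $t>d^2\gamma_d/2$.
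\end{corollary}

The proof also yields the first correction in \eqref{eq:ruleE}. The leading constant below is the one conjectured in \cite{SM} for the ground state on the lattice.

\begin{theorem}\label{thm:2}
Let $\beta_d=\av{\log(P/Q)}$. Under the assumptions of Theorem \ref{thm:1},
\[
\Big(\frac{2d}{\mu}\cdot\frac{\lambda_n}{W_n}-1\Big)\log s\longrightarrow\beta_d\qquad\text{in probability.}
\]
\end{theorem}

The model of \cite{CWZ} behaves differently. By a \emph{zero well} we mean a maximal interval of $\Om$ on which $V=0$.

\begin{theorem}\label{thm:3}
Let $d=1$, $\P(\omega_0=0)=p$ and $\P(\omega_0=b)=1-p$, where $0<p<1$ and $b>0$. Fix $n$. Then w.h.p.\ the points $x_1,\dots,x_n$ lie in distinct zero wells $I_1,\dots,I_n$, and $\int_{I_k}\psi_k^2\to1$ in probability for each $k\le n$.
\end{theorem}

\section{Proof of the main results}\label{sec:proof}

\subsection{Preliminaries for the landscape function}

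For a potential $v\ge0$ write $\cE_v(f)=\int(|\nabla f|^2+vf^2)$. Let $\lambda(O,v)$ and $u_{O,v}$ be the bottom of the spectrum and the landscape function of $-\Delta+v$ on an open set $O$, with Dirichlet conditions. We omit $O$ when $O=\R^d$, and we put $M(v)=\sup u_v$. If $X$ is the Brownian motion generated by $\Delta$ and $\tau_O$ is its exit time from $O$, then
\begin{equation}\label{eq:FK}
u_{O,v}(x)=\int_0^\infty\mathbf E_x\Big[e^{-\int_0^tv(X_r)dr};\,t<\tau_O\Big]dt .
\end{equation}
So $u_{O,v}$ increases with $O$ and decreases with $v$. We also use the landscape uncertainty principle \cite{CPDE}:
\begin{equation}\label{eq:unc}
\int_\Om W\psi_k^2\le\lambda_k .
\end{equation}

Let $f^*$ denote the symmetric decreasing rearrangement of $f\ge0$.

\begin{lemma}\label{lem:rearr}
Let $0\le v\le K$ with $|\{v<K\}|<\infty$, and put $v^\sharp=K-(K-v)^*$. For $0\le f\in H^1(\R^d)$ we have $\|\nabla f^*\|_2\le\|\nabla f\|_2$ and $\int v^\sharp(f^*)^2\le\int vf^2$. Moreover,
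\[
\lambda(v^\sharp)\le\lambda(v),\qquad M(v)\le M(v^\sharp)=u_{v^\sharp}(0).
\]
\end{lemma}

\begin{proof}
The first two inequalities are those of P\'olya--Szeg\H o and Hardy--Littlewood, and they imply the third. For the last, write the exponential in \eqref{eq:FK} as $e^{-Kt}\exp\int_0^t(K-v)$ and expand it in a power series. By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, no term decreases when $K-v$ is rearranged and the starting point is moved to $0$.
\end{proof}

Finally, we need the stability of the Faber--Krahn inequality \cite{BDV}, which is elementary for $d=1$.

\begin{lemma}\label{lem:FKstab}
If open sets $O$ satisfy $|O|\le|B|+o(1)$ and $\lambda(O,0)\le\mu+o(1)$, then there are points $y_0$ with $|O\,\triangle\,B(y_0,1)|=o(1)$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

We assume \eqref{eq:F} until Section \ref{sec:Bern}. Let $c_1=(\kappa/e)(c_0\Gamma(\kappa+1))^{-1/\kappa}$, and define $R\to\infty$, $T$ and $S$ by
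\[
T=\log(c_1R^2),\qquad S=|B|(T+\log T),\qquad \kappa R^dS=s .
\]
Then $T\sim\frac2d\log s$, $\kappa|B|R^d\sim\sigma$ and $R\sim\rho_s$. We fix the auxiliary scales
\[
K=R^{1/20},\quad \ell=\lceil R^{1/(20d)}\rceil,\quad N=\ell^d,\quad\delta=\ell/R,\quad
\theta=R^{-\frac13\min(\alpha,1/60)} .
\]
The quantities $\delta(NK)^3$, $TK^{-1/3}$, $R^{-\alpha}$ and $N^{-1}\log N$ are all $o(\theta^2)$, and $T^C\theta\to0$ for every $C$.

Let $D\in[s^A,2s^A]$ be a multiple of $\ell$. For $z\in D\Z^d$ let $\Lambda_z=z+(-D,D)^d$, and let $2\Lambda_z$ and $3\Lambda_z$ be its concentric dilates. We consider only cubes $\Lambda_z$ that meet $\Om$. Energies and depths of wells are measured on the scales
\[
\mathsf e(E)=\frac{dT}2\log\frac{R^2E}{\mu},\qquad \mathsf w(W)=\frac{dT}2\log\frac{R^2W}{2d}.
\]
Put $a_P=1+\av{\log P}$ and $a_Q=1+\av{\log Q}$.

The following lemma contains the main estimates. We deduce the theorems from it first, and prove it in Sections \ref{sec:radial}--\ref{sec:mainproof}.

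\begin{lemma}\label{lem:main}
There are a deterministic energy $E_*$ with $\mathsf e(E_*)\to a_P$, a constant $C_1$, and a random division of the cubes $\Lambda_z$ into good and bad ones, with the following properties.
\begin{enumerate}
\item[(i)] W.h.p.\ there are at most $ne^{-\sqrt R}$ bad cubes.
\item[(ii)] W.h.p.\ $\lambda_n\le(1+C_1\theta)E_*$. Every good cube has $\lambda(\Lambda_z\cap\Om,V)\ge(1-C_1\theta)E_*$.
\item[(iii)] Call a good cube \emph{active} if $\lambda(\Lambda_z\cap\Om,V)\le(1+2C_1\theta)E_*$. For each active cube there is an index $i$ such that
\[
W_i=\min_{2\Lambda_z}W,\qquad\mathsf w(W_i)=a_Q+\gamma_d+o(1),\qquad
\sup_{\Lambda_z\setminus B(x_i,\rho_s)}u=o(R^2).
\]
\item[(iv)] If $m\ge n$ and $\sigma^{-1}\log(m/n)\to t<\infty$, then w.h.p.\ $x_m$ exists, and $\mathsf w(W_m)\to a_Q+t$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
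We work on the events in (i) and (ii). Consider the probability density $\varrho=n^{-1}\sum_{k\le n}\psi_k^2$. Comparison with the free heat kernel at time $1$ gives $n\varrho\le e^{\lambda_n}(4\pi)^{-d/2}\le C$. The bad cubes have total volume $o(n)$, so they carry $\varrho$-mass $o(1)$.

Choose $\chi_z\in C_c^\infty(\Lambda_z)$ with $\sum\chi_z^2=1$ and $\sum|\nabla\chi_z|^2\le CD^{-2}$ on $\Om$. The eigenvalue equation gives
\[
\cE_V(\chi_z\psi_k)-\lambda_k\|\chi_z\psi_k\|_2^2=\int|\nabla\chi_z|^2\psi_k^2 .
\]
Sum this over the $z$ with $\lambda(\Lambda_z\cap\Om,V)\ge\lambda_n+\theta E_*$. For every $k\le n$ we obtain
\begin{equation}\label{eq:IMS}
\sum_{\text{such }z}\|\chi_z\psi_k\|_2^2\le\frac{C}{D^2\theta E_*}=o(1).
\end{equation}
We may assume $C_1\ge1$, so this covers all good cubes that are not active. Hence the active cubes carry $\varrho$-mass $1-o(1)$.

Since $\mathcal M$ is monotone in $m$, it suffices to treat $m=\lceil ne^{(\gamma_d\pm\eps)\sigma}\rceil$ with $\eps<\gamma_d$. Take the minus sign. By (iii) and (iv), w.h.p.\ $W>W_m$ on $2\Lambda_z$ for every active cube. So none of $x_1,\dots,x_m$ lies in such a set $2\Lambda_z$. As $\rho\le D$, the balls $B(x_i,\rho)$ with $i\le m$ miss all active cubes, and $\mathcal M\to0$.

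Now take the plus sign. By (iv), w.h.p.\ every index in (iii) satisfies $i\le m$. So $u=o(R^2)$ on the part of the active cubes not covered by the balls. By \eqref{eq:unc} and $\lambda_n\le CR^{-2}$, this part has $\varrho$-mass $o(1)$. Hence $\mathcal M\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $\lambda_n\le(1-(C_1+1)\theta)E_*$, then \eqref{eq:IMS} covers all good cubes. The bad cubes would then carry $\varrho$-mass $1-o(1)$, which is impossible on the event in (i). So w.h.p.\ $\lambda_n=(1+O(\theta))E_*$, and $\mathsf e(\lambda_n)\to a_P$ in probability. By (iv), $\mathsf w(W_n)\to a_Q$. Now use $a_P-a_Q=\beta_d$ and $dT/2\sim\log s$.
\end{proof}

\subsection{The variational problem}\label{sec:radial}

A \emph{profile} is a function $v:\R^d\to[0,K]$ with $|\{v<K\}|<\infty$. Its cost and its excess cost are
\[
\cC(v)=\int_{\{v<K\}}(T-\log v),\qquad \xi(v)=\frac{\cC(v)-S}{|B|}.
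\]
Both are unchanged when $v$ is replaced by $v^\sharp$. We also put
\[
\sE(v)=\frac{dT}2\log\frac{\lambda(v)}\mu,\qquad \sW(v)=-\frac{dT}2\log\big(2dM(v)\big).
\]
If $\xi(v)\le C$, then
\begin{equation}\label{eq:vol}
|\{v\le T^4\}|\le\frac{\cC(v)}{T-4\log T}\le|B|+\frac{C\log T}{T}.
\end{equation}
In that case $v^\sharp\ge\one_{|y|>2}$, and so $M(v)\le C$.

\begin{lemma}\label{lem:radial}
Let $v$ be a radially nondecreasing profile with $\xi(v)\le C$.
\begin{enumerate}
\item[(a)] If $\sW(v)\le C$, then $\sW(v)+\xi(v)\ge a_Q-o(1)$.
\item[(b)] If $\sE(v)\le C$, then $\sE(v)+\xi(v)\ge a_P-o(1)$. Moreover, let $\psi$ be the ground state with $\psi(0)=1$. Then $v=o(1)$ and $\psi\ge c$ on $B_{1/2}$, $\psi(2)\le CT^{-4/3}$, and $u_v\le C\psi+CT^{-4/3}$ on $B_2$.
\item[(c)] If $\xi(v)\le o(1)$ and $\sE(v)\le a_P+o(1)$, then $\sW(v)=a_Q+\gamma_d+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
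Put $\eps_T=T^{-1}\log T$, $\tau=T^{-2/3}$, $r_0=1-\tau$ and $B'=B_{r_0}$. Let $r_1$ be the radius of the ball $\{v\le T^4\}$. By \eqref{eq:vol}, $r_1\le1+C\eps_T$. Write $\lambda=\lambda(v)$, and let $f$ be either $u_v$ or, in case (b), $\psi$. The ground state is radially nonincreasing by Lemma \ref{lem:rearr}. Thus $f$ is radial, nonnegative and bounded, and $(-\Delta+v)f=g$ with $g=1$ or $g=\lambda\psi$. Integrating this equation gives $f'(r)\ge-Cr$.

\textbf{1. Replacing the boundary layer by a wall.}
Let $k$ be the decaying radial solution of $\Delta k=vk$ on $r\ge r_0$ with $k(r_0)=1$. It is positive and decreasing, and $k''\ge vk$. For $r\ge\max(r_0,r_1)$ this yields $-k'\ge T^2k$. By convexity,
\[
\hat r:=r_0+\frac1{|k'(r_0)|}\le\max(r_0,r_1)+T^{-2}\le1+C\eps_T .
\]
For $r_0\le r\le2$, the Wronskian identity and the decay of $k$ give
\[
0\le r^{d-1}k^2(f/k)'=\int_r^\infty gk\,t^{d-1}dt\le C\tau k(r).
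\]
Evaluating this at $r_0$, and also integrating it, we find that $|f'(r_0)|\le C$ and
\begin{equation}\label{eq:layer}
f(r_0)+(\hat r-r_0)f'(r_0)=O(\tau^2),\qquad 0\le f-f(r_0)k\le C\tau^2\quad\text{on }[r_0,2].
\end{equation}

Let $\hat B=B_{\hat r}$. Denote its Green operator, torsion function, first eigenvalue and normalized ground state by $\hat G,\hat u,\hat\mu,\hat\phi$. Let $\hat f$ be the $C^1$ function on $\hat B$ that equals $f$ on $B'$ and is affine in $r$ on $[r_0,\hat r]$. Its boundary value is $O(\tau^2)$. Its Laplacian is bounded on $\hat B\setminus B'$, and $\hat G\one_{\hat B\setminus B'}=O(\tau^2)$. Therefore
\begin{equation}\label{eq:green}
u_v=\hat u-Z_{u_v}+O(\tau^2)\ \text{ on }B',\qquad
\hat\psi=\lambda\hat G\hat\psi-Z_\psi+O(\tau^2)\ \text{ on }\hat B,
\end{equation}
where $Z_f=\hat G(vf\one_{B'})\ge0$. Being radial and superharmonic, $Z_f$ is largest at the origin.

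\textbf{2. A priori bounds.}
We claim that in both cases
\begin{equation}\label{eq:apriori}
|\hat r-1|\le C\eps_T,\qquad Z_{u_v}\le C\eps_T .
\end{equation}
In case (a) we have $u_v(0)\ge\frac1{2d}-\frac CT$, and the claim follows from \eqref{eq:green} at the origin.

In case (b), pair the second identity in \eqref{eq:green} with $\hat\phi$:
\begin{equation}\label{eq:pair}
(\lambda-\hat\mu)\int\hat\psi\hat\phi=\int_{B'}v\psi\hat\phi+O(\tau^2).
\end{equation}
Since $\psi\ge\frac12$ on a fixed ball $B_{2c}$, we have $\int\hat\psi\hat\phi\ge c$. Together with $\lambda\le\mu+C/T$ and $\hat r\le1+C\eps_T$, this shows that $|\hat r-1|$, $|\lambda-\hat\mu|$ and $\int_{B'}v\psi\hat\phi$ are all $O(\eps_T)$. By monotonicity, $v\le C\eps_T$ on $B_c$. Outside $B_c$ we have $\hat G(0,y)\le C\hat\phi(y)$. Hence $Z_\psi\le C\eps_T$, and so $\|(1-\hat\mu\hat G)\hat\psi\|_\infty\le C\eps_T$.

The Fredholm alternative on continuous functions, which is uniform in $\hat r$ by scaling, now gives $\hat\psi=\hat\phi/\hat\phi(0)+O(\eps_T)$. Since $\phi\ge c\tau$ on $B'$,
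\begin{equation}\label{eq:psi}
\psi=\frac{\phi}{\phi(0)}\big(1+O(\eps_T/\tau)\big)\quad\text{on }B'.
\end{equation}
Thus $u_v\le\hat u+C\tau^2\le C\psi$ on $B'$, and $Z_{u_v}\le CZ_\psi$. This proves \eqref{eq:apriori}. The pointwise statements in (b) follow from these bounds, \eqref{eq:layer} and the monotonicity of $v$.

\textbf{3. Expansions.}
By \eqref{eq:green} and \eqref{eq:apriori}, on $B'$ we have $u_v=u_B(1+O(\eps_T/\tau))$ and $\hat G(0,\cdot)=G\,(1+O(\eps_T/\tau))$. Note that $\eps_T^2/\tau+\tau^2=o(1/T)$. Put $\eta=T(\hat r-1)$ and $\nu=Tv$, and write $\av h'=|B|^{-1}\int_{B'}h$. Then \eqref{eq:green} at the origin gives
\begin{equation}\label{eq:expW}
\sW(v)=-d\eta+\av{\nu Q}'+o(1).
\end{equation}
In case (b), \eqref{eq:pair} and \eqref{eq:psi} also give
\begin{equation}\label{eq:expE}
\sE(v)=-d\eta+\av{\nu P}'+o(1).
\end{equation}

Next, \eqref{eq:apriori} and the upper bound on $\hat r$ force $r_1>r_0$ and $r_1\ge\hat r-T^{-2}$. Therefore
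\[
\cC(v)\ge\int_{B'}(T+\log T-\log\nu)+(T-4\log T)\,|B_{r_1}\setminus B'| .
\]
Since $\tau\log T\to0$, this implies
\begin{equation}\label{eq:expC}
\xi(v)\ge d\eta-\av{\log\nu}'-o(1).
\end{equation}
Let $\Psi(x)=x-1-\log x\ge0$. Adding \eqref{eq:expC} to \eqref{eq:expW} and to \eqref{eq:expE}, we get
\[
\sW+\xi\ge a_Q+\av{\Psi(\nu Q)}'-o(1),\qquad
\sE+\xi\ge a_P+\av{\Psi(\nu P)}'-o(1).
\]
This proves (a) and (b).

In case (c) it follows that $\sE\to a_P$ and $\av{\Psi(\nu P)}'\to0$. Hence $\av{|\nu P-1|}'\to0$, and by monotonicity $\nu\le C$ on $B_{1/2}$. The function $Q/P$ is integrable, and it is bounded away from the origin. So $\av{\nu Q}'\to\av{Q/P}$. Subtracting \eqref{eq:expE} from \eqref{eq:expW} gives
\[
\sW\to a_P+\av{Q/P}-1=a_Q+\gamma_d .\qedhere
\]
\end{proof}

We now introduce trial profiles. Let $\nu$ be continuous and positive on $\bar B$, fix $\eta\in\R$, and let $r=1+\eta/T$. Put
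\begin{equation}\label{eq:trial}
v(y)=T^{-1}\nu(y/r)\ \text{ on }B_r,\qquad v=K\ \text{ elsewhere}.
\end{equation}
Then $\xi(v)=d\eta-\av{\log\nu}+o(1)$. The test function $\phi(y/r)$ gives $\sE(v)\le-d\eta+\av{\nu P}+o(1)$. Taking for $\nu$ a truncation of $1/P$ makes $\av{\nu P-\log\nu}$ arbitrarily close to $a_P$. Together with Lemma \ref{lem:radial}(b), this shows that
\begin{equation}\label{eq:estar}
e_*:=\inf\{\lambda(v):\cC(v)\le S\}\quad\text{satisfies}\quad\frac{dT}2\log\frac{e_*}\mu\to a_P .
\end{equation}
We take $E_*=e_*/R^2$. Dilations give finer information than \eqref{eq:estar}. The profile $v_\theta(y)=v((1+\theta)y)$ satisfies
\begin{equation}\label{eq:dil}
\cC(v_\theta)=(1+\theta)^{-d}\cC(v),\qquad\lambda(v_\theta)\le(1+\theta)^2\lambda(v).
\end{equation}
In particular, $\cC(v)\le(1+\theta)S$ implies $\lambda(v)\ge(1+\theta)^{-2}e_*$.

\subsection{Coarse graining}\label{sec:cg}

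Fix $z$ and use the variable $y=(x-z)/R$, in which the potential is $V_z(y)=R^2V(z+Ry)$. The cubes of the grid $\ell\Z^d$ become \emph{blocks} of side $\delta$. Each block consists of $N$ cells.

On a block of $3\Lambda_z$ where the mean of $V_z$ is at most $K$, put $\wt V_z=V_z$. On every other block of $3\Lambda_z$, let $\wt V_z$ be the multiple of $V_z$ with mean $K$. Outside $3\Lambda_z$ put $\wt V_z=K$. Then $\wt V_z\le NK$ everywhere, and $\wt V_z\le V_z$ on $3\Lambda_z$. Let $\bar V_z$ be the profile given by the block means of $\wt V_z$. The Poincar\'e inequality on blocks gives
\begin{equation}\label{eq:hom}
\Big|\int(\wt V_z-\bar V_z)h\Big|\le C\delta NK\|\nabla h\|_1,\qquad h\in W^{1,1}(\R^d).
\end{equation}

\begin{lemma}\label{lem:LD}
For large $L$ the following hold.
\begin{enumerate}
\item[(a)] For every $t$, $\ \P(\cC(\bar V_z)\ge t)\le2\exp(-(1-\theta^2)\kappa R^dt)$.
\item[(b)] Let $r\le3$ and $v:B_r\to(0,K]$. There is an event, determined by the potential in $\Lambda_z$, of probability at least
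\[
\exp\Big(-\kappa R^d\Big[\int_{B_r}(T-\log v)+C\theta^2\Big]\Big),
\]
with the following properties. On this event $\bar V_z\le\sup v$ on the blocks contained in $B_r$. Moreover, $\int V_zh\le\int vh+\theta^2\|\nabla h\|_1$ for all $0\le h\in W^{1,1}(\R^d)$ vanishing outside $B_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,1/R]$, the distribution function of $\omega_0$ is $c_0t^\kappa(1+O(R^{-\alpha}))$. Inequalities between distribution functions on this interval are preserved by convolution. The $N$-fold convolution of the measure with distribution function $c_0t^\kappa$ has distribution function $(c_0\Gamma(\kappa+1))^Nt^{\kappa N}/\Gamma(\kappa N+1)$. Since $NK/R^2\le1/R$, Stirling's formula gives, uniformly for $0<a\le K$,
\begin{equation}\label{eq:block}
\P(\text{the mean of $V_z$ on a block is}\le a)=\exp\big(-\kappa N(T-\log a)+o(N\theta^2)\big).
\end{equation}

Let $Y$ be the contribution of one block to $\kappa R^d\cC(\bar V_z)$. Either $Y=0$ or $Y\ge t_0:=\kappa N(T-\log K)$. For $t\ge t_0$, \eqref{eq:block} gives $\P(Y\ge t)\le e^{-t+N\theta^2}$. Hence
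\[
\E e^{(1-\theta^2)Y}\le1+\theta^{-2}e^{N\theta^2-\theta^2t_0}\le1+e^{-N\theta^2}.
\]
The blocks are independent and their number is at most a power of $R$, while $N\theta^2\ge R^{c}$. So (a) follows from Markov's inequality.

For (b), extend $v$ by $K$. On every block meeting $B_r$, require that the mean of $V_z$ be at most that of $v$. The probability bound follows from \eqref{eq:block} and Jensen's inequality, since the extension costs only $O(T\delta)$. On these blocks $V_z=\wt V_z$. The last claim follows from \eqref{eq:hom} and the same estimate for $v$.
\end{proof}

We call $\Lambda_z$ \emph{good} if
\begin{equation}\label{eq:good}
\cC(\bar V_z)\le(1+\theta)S\qquad\text{and}\qquad u-u_{3\Lambda_z\cap\Om,V}\le1\ \text{ on }2\Lambda_z .
\end{equation}

\begin{lemma}\label{lem:good}
Each cube is bad with probability at most $e^{-s-\theta s/2}$. If $\Lambda_z$ is good, then on $2\Lambda_z$
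\begin{equation}\label{eq:upper}
R^{-2}u(z+Ry)\le u_{\bar V_z}(y)+C\theta^2 .
\end{equation}
If in addition $\bar V_z\le T^4$ on all but measure $o(1)$ of a ball $B(y_0,1)$, then on $2\Lambda_z$
\begin{equation}\label{eq:ball}
R^{-2}u(z+Ry)\le u_B(y-y_0)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The first condition in \eqref{eq:good} is controlled by Lemma \ref{lem:LD}(a). For the second, let $l_j$ be the time that $X$ spends in cell $j$ before time $t\ge1$. Its mean is at most $C\sqrt t$ for every starting point. By Khas'minskii's lemma, $l_j/(C\sqrt t)$ then has a bounded exponential moment. A union bound over the cells within distance $t$ shows that $\max_jl_j\le t^{3/4}$ outside an event of probability $Ce^{-ct^{1/4}}$. In that case $\sum_j\min(l_j,1)\ge t^{1/4}$. Since $\E e^{-l\omega_0}\le e^{-c\min(l,1)}$, we get
\[
\E\,\mathbf E_xe^{-\int_0^tV(X_r)dr}\le Ce^{-ct^{1/4}} .
\]

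Let $h=u-u_{3\Lambda_z\cap\Om,V}\ge0$. In \eqref{eq:FK}, only paths that leave $3\Lambda_z$ contribute to $h$. Splitting the integral at $t=D$, we obtain $\E h(x)\le Ce^{-cD^{1/4}}$ within distance $1$ of $2\Lambda_z$. The function $h$ is subharmonic in $3\Lambda_z$, so its supremum over $2\Lambda_z$ is bounded by a constant times its integral over that neighborhood. As $D\ge s^5$, the second condition fails with probability at most $e^{-2s}$.

In a good cube, $R^{-2}u\le u_{\wt V_z}+R^{-2}$ on $2\Lambda_z$. Put $\bar u=u_{\bar V_z}$. Then $\bar u\le C$ and $|\Delta\bar u|\le CK$, so $|\nabla\bar u|\le CK$. Let
\[
\zeta=(1-\Delta)^{-1}\big[(\bar V_z-\wt V_z)\bar u\big].
\]
The kernel of $(1-\Delta)^{-1}$ is in $W^{1,1}$, so \eqref{eq:hom} gives $|\zeta|\le C\delta NK^2$. Moreover,
\[
(-\Delta+\wt V_z)(\bar u+\zeta)=1+(\wt V_z-1)\zeta=1+O(\theta^2).
\]
By the maximum principle, $u_{\wt V_z}\le\bar u+C\theta^2$. This proves \eqref{eq:upper}.

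For \eqref{eq:ball}, let $\cL=\{\bar V_z\le T^4\}$. By \eqref{eq:vol}, $|\cL\setminus B(y_0,1)|=o(1)$. Let $y\notin B(y_0,1)$ and fix $t,\beta>0$. The Markov property gives
\[
\bar u(y)\le t+C\,\mathbf E_ye^{-\int_0^t\bar V_z(X_r)dr}.
\]
The ball lies in an open half-space not containing $y$. By the arcsine law, the path spends time at least $2\beta$ outside the ball, except with probability $C\sqrt{\beta/t}$. Its expected time in $\cL\setminus B(y_0,1)$ is $o(1)$. Hence
\[
\bar u(y)\le t+C\sqrt{\beta/t}+Ce^{-\beta T^4}+o(1).
\]
So $\bar u=o(1)$ outside the ball. Inside it, apply the maximum principle to $\bar u-u_B(\cdot-y_0)$.
\end{proof}

\subsection{From a low eigenvalue to a high peak}

The next lemma reverses the inequality $M(v)\le M(v^\sharp)$ when rearrangement barely lowers the eigenvalue. For $d\ge2$ the function $G$ is unbounded, so an obstacle near the center of a well affects $u$ much more than it affects the eigenvalue. This is why we have kept errors of size $\theta$, and not merely $o(1/T)$.

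\begin{lemma}\label{lem:trans}
Suppose that $v=\bar V_z^\sharp$ satisfies $\xi(v)\le C$ and $\sE(v)\le C$. Let $O$ be an open box in the rescaled cube $3\Lambda_z$ with $\lambda(O,V_z)\le\lambda(v)+C\theta$. Then
\[
\max u_{O,V_z}\ge M(v)-o(1/T).
\]
\end{lemma}

\begin{proof}
\textbf{1. The deficit.}
For $0\le h\in H_0^1(O)$ define
\[
\cD(h)=\int\big(|\nabla h|^2-|\nabla h^*|^2\big)+\int(V_z-\wt V_z)h^2+\int\big(\bar V_zh^2-v(h^*)^2\big).
\]
All three terms are nonnegative, and by \eqref{eq:hom},
\begin{equation}\label{eq:def}
\cE_{V_z}(h)=\cE_v(h^*)+\cD(h)+O\big(\theta^2\|h\|_{H^1}^2\big).
\end{equation}
If $\Phi$ is nondecreasing and $a$-Lipschitz with $\Phi(0)=0$, then
\begin{equation}\label{eq:comp}
\cD(\Phi(h))\le a^2\cD(h).
\end{equation}
We check this term by term, using that rearrangement commutes with nondecreasing maps. For the first term, apply the P\'olya--Szeg\H o inequality to $\int_0^h(a^2-\Phi'(t)^2)^{1/2}dt$. For the second, use $\Phi(h)\le ah$. For the third, apply the Hardy--Littlewood inequality to $a^2h^2-\Phi(h)^2$, which is a nondecreasing function of $h$.

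Let $f\ge0$ be the normalized ground state of $(O,V_z)$. By \eqref{eq:def} and the hypothesis, $\cD(f)\le C\theta$ and $\cE_v(f^*)\le\lambda(v)+C\theta$.

For each fixed $a$, \eqref{eq:vol} shows that eventually $v\ge a\one_{|y|>1+1/a}$. By monotone convergence of forms, the second eigenvalue of $-\Delta+v$ is therefore at least the second Dirichlet eigenvalue of $B$, up to $o(1)$. So $-\Delta+v$ has a spectral gap bounded below. Let $\psi$ be as in Lemma \ref{lem:radial}, and put $\psi_0=\psi/\|\psi\|_2$. Here $\|\psi\|_2\le C$, because $\psi\le1$ and $\int v\psi_0^2\le C$. The gap gives
\begin{equation}\label{eq:gap}
\|f^*-\psi_0\|_{H^1}^2\le C\theta .
\end{equation}

\textbf{2. A radial comparison function.}
By Lemma \ref{lem:radial}(b) there is $r_2\in(\frac12,2)$ with $\psi(r_2)=T^{-5/4}$. Let $U=u_{B_{r_2},v}$. It minimizes $\cJ_v(h)=\cE_v(h)-2\int h$ over $H_0^1(B_{r_2})$. Hence it is radially nonincreasing, and $|U'|\le r/d$. The maximum principle and Lemma \ref{lem:radial}(b) give
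\begin{equation}\label{eq:U0}
U(0)\ge M(v)-u_v(r_2)\ge M(v)-CT^{-5/4}.
\end{equation}

We claim that on $(0,r_2)$
\begin{equation}\label{eq:slope}
v\le CT^4,\qquad|U'|\le T^2|\psi_0'| .
\end{equation}
Since $\psi$ is Lipschitz on $B_3$, it exceeds $T^{-5/4}/2$ on $[r_2,r_2+cT^{-5/4}]$. The first bound then follows from $\int v\psi^2\le C$ and the monotonicity of $v$.

For the second bound, the function $-r^{d-1}\psi'(r)$ has derivative $(\lambda(v)-v)\psi r^{d-1}$, so it first increases and then decreases. It is at least $cr^d$ on $[0,\frac12]$. It is at least $cT^{-5/4}$ at some point of $[r_2,2]$, because $\psi(2)\le\psi(r_2)/2$. Hence it is at least $cT^{-5/4}$ on $[\frac12,r_2]$, and \eqref{eq:slope} follows.

\textbf{3. Transplantation.}
Let $g_0\in H^1_0(B_{r_2})$ be the radial function with
\[
g_0'=\max\big(U',\,T^2(f^*)'\big)\qquad\text{on }(0,r_2).
\]
By \eqref{eq:slope}, $|g_0'-U'|\le T^2|(f^*)'-\psi_0'|$. So \eqref{eq:gap}, \eqref{eq:slope} and the Poincar\'e inequality give $\cE_v(g_0-U)\le CT^8\theta$.

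Also $T^2(f^*)'\le g_0'\le0$. Hence $g_0=\Phi(f^*)$ for a nondecreasing $T^2$-Lipschitz function $\Phi$ that vanishes on $[0,f^*(r_2)]$. Let $O'=\{f>f^*(r_2)\}$ and $g=\Phi(f)$. Then $|O'|\le|B_{r_2}|$, $g\in H_0^1(O')$ and $g^*=g_0$. By \eqref{eq:comp}, $\cD(g)\le CT^4\theta$.

The function $h=u_{O',V_z}$ minimizes $\cJ_{V_z}$ over $H_0^1(O')$. It satisfies $\|h\|_{H^1}\le C$ and $h^*\in H_0^1(B_{r_2})$. Using \eqref{eq:def} twice, we get
\[
\cJ_v(h^*)\le\cJ_{V_z}(h)+C\theta^2\le\cJ_{V_z}(g)+C\theta^2\le\cJ_v(g_0)+CT^4\theta\le\cJ_v(U)+CT^8\theta .
\]
Since $\cJ_v(h^*)-\cJ_v(U)=\cE_v(h^*-U)$, it follows that $\|h^*-U\|_2^2\le CT^8\theta$. As $U$ is Lipschitz,
\[
\max h\ge U(0)-C(T^8\theta)^{1/(d+2)} .
\]
Now use $u_{O,V_z}\ge h$ and \eqref{eq:U0}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:mainproof}

Recall that $L^de^{-s}=n$ and $L\ge e^{s/d}\gg D$. There are at most $CL^d$ cubes $\Lambda_z$. Among them we can choose at least $c(L/D)^d$ for which the sets $3\Lambda_z$ are disjoint and contained in $\Om$. We call these the \emph{trial cubes}. Events determined by different trial cubes are independent.

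\textbf{Part (i).}
By Lemma \ref{lem:good}, the expected number of bad cubes is at most $Cne^{-\theta s/2}$. Since $\theta s\gg\sqrt R$, the claim follows from Markov's inequality.

\textbf{Part (ii).}
Let $\Lambda_z$ be good and put $v=\bar V_z^\sharp$. We may suppose that $R^2\lambda(\Lambda_z\cap\Om,V)\le2\mu$. Then \eqref{eq:dil}, Lemma \ref{lem:rearr} and \eqref{eq:hom} give
\begin{equation}\label{eq:chain}
(1+\theta)^{-2}e_*\le\lambda(v)\le\lambda(\bar V_z)\le R^2\lambda(\Lambda_z\cap\Om,V)+C\theta^2 .
\end{equation}
This is the lower bound.

For the upper bound, choose a radially nondecreasing profile $v$ with $\cC(v)\le S$ and $\lambda(v)\le e_*+\theta$. The set $\{v_\theta<K\}$ is a ball $B_r$ with $r\le2$. The normalized ground state $\psi$ of $v_\theta$ has mass at most $C/K$ outside $B_r$. Let $\chi$ be a cutoff equal to $1$ on $B_r$ and to $0$ outside $B_{r+K^{-1/3}}$, with $|\nabla\chi|\le K^{1/3}$. By \eqref{eq:dil}, the Rayleigh quotient of $\chi\psi$ for $v_\theta$ is at most
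\[
\lambda(v_\theta)+CK^{-1/3}\le e_*+C\theta .
\]

Apply Lemma \ref{lem:LD}(b) to $v_\theta$ on $B_{r+K^{-1/3}}$, with $h=(\chi\psi)^2$. It shows that $\lambda(\Lambda_z,V)\le(1+C_1\theta)E_*$ with probability at least
\[
\exp\big(-\kappa R^d[(1+\theta)^{-d}S+C\theta^2]\big)\ge e^{-s+\theta s/2}.
\]
The number of trial cubes in which this happens is binomial, with mean at least $cnD^{-d}e^{\theta s/2}\gg n$. W.h.p.\ it is at least $n$, and the min-max principle gives the claim.

\textbf{Part (iii).}
Let $\Lambda_z$ be active and put $v=\bar V_z^\sharp$. Then $\xi(v)\le o(1)$. By \eqref{eq:chain}, both $\lambda(v)$ and $R^2\lambda(\Lambda_z\cap\Om,V)$ equal $e_*+O(\theta)$. So Lemma \ref{lem:radial}(c) gives $\sW(v)=a_Q+\gamma_d+o(1)$. By Lemma \ref{lem:trans}, \eqref{eq:upper} and Lemma \ref{lem:rearr},
\begin{equation}\label{eq:twosided}
M(v)-o(1/T)\le R^{-2}\sup_{\Lambda_z}u\le R^{-2}\sup_{2\Lambda_z}u\le M(v)+o(1/T).
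\end{equation}
Hence $\mathsf w(\inf_{2\Lambda_z}W)=a_Q+\gamma_d+o(1)$.

It remains to find the shape of the well. Let $f\ge0$ be the normalized ground state of the rescaled box $\Lambda_z\cap\Om$. Put $\cL=\{\bar V_z\le T^4\}$ and $O=\{f>1/T\}$. By \eqref{eq:hom}, $\cE_{\bar V_z}(f)\le\mu+o(1)$. So $f$ has mass at most $CT^{-4}$ outside $\cL$. With \eqref{eq:vol}, this gives
\[
|O\setminus\cL|\le CT^{-2},\qquad|O|\le|B|+o(1),\qquad\|(f-1/T)_+\|_2\to1 .
\]
Thus $\lambda(O,0)\le\mu+o(1)$. Lemma \ref{lem:FKstab} provides a point $y_0$ with $|B(y_0,1)\setminus\cL|=o(1)$, so \eqref{eq:ball} holds.

By \eqref{eq:twosided}, $R^{-2}u\ge\frac1{2d}-o(1)$ somewhere in $\Lambda_z$. By \eqref{eq:ball}, all such points of $2\Lambda_z$ lie within $o(R)$ of $z+Ry_0$. So the supremum of $u$ over $2\Lambda_z$ is attained there, far from the boundary of $2\Lambda_z$, and hence at a peak. Let $x_i$ be a listed peak within distance $1$ of it. Since $\rho_s\sim R$, \eqref{eq:ball} gives $u=o(R^2)$ on $\Lambda_z\setminus B(x_i,\rho_s)$.

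\textbf{Part (iv).}
Fix $\eps>0$. We first count the $x_i$ with $\mathsf w(W_i)\le a_Q+t-\eps$. Each cube contains at most $CD^d$ of the points $x_i$. So w.h.p.\ only $o(n)$ of them lie in bad cubes. If such a point lies in a good cube $\Lambda_z$, then \eqref{eq:upper} gives $\sW(\bar V_z^\sharp)\le a_Q+t-\eps+o(1)$. By Lemma \ref{lem:radial}(a), $\xi(\bar V_z)\ge-t+\eps/2$. By Lemma \ref{lem:LD}(a), this has probability at most $e^{-s+(t-\eps/3)\sigma}$. The expected number of such points is therefore at most
\[
CD^dn\,e^{(t-\eps/3)\sigma}=o(m).
\]
Thus w.h.p.\ fewer than $m$ of the $x_i$ have $\mathsf w(W_i)\le a_Q+t-\eps$.

For the converse, take for $\nu$ a truncation of $1/Q$ from above and below, with $\av{\nu Q-\log\nu}\le a_Q+\eps$. Choose $\eta$ with $d\eta-\av{\log\nu}=-t-\eps$. Apply Lemma \ref{lem:LD}(b) to the trial profile \eqref{eq:trial}. The resulting event has probability at least $e^{-s+(t+\eps/2)\sigma}$. So w.h.p.\ it occurs in at least $2m$ trial cubes, and by (i) at least $m$ of these are good.

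Consider one such cube. Let $G_r$ and $u_r$ be the Green function with pole at $0$ and the torsion function of $B_r$. Their product is bounded in $W^{1,1}$, and $u_{B_r,V_z}\le u_r$. Hence
\[
R^{-2}u(z)\ge u_{B_r,V_z}(0)\ge\frac{r^2}{2d}-\int V_zG_ru_r\ge\frac{r^2}{2d}-\int vG_ru_r-C\theta^2 .
\]
This means that
\[
\mathsf w(W(z))\le-d\eta+\av{\nu Q}+o(1)\le a_Q+t+2\eps+o(1).
\]
Also \eqref{eq:ball} holds with $y_0=0$. So $u$ attains its supremum over $2\Lambda_z$ at a peak within $o(R)$ of $z$. Different trial cubes give different points $x_i$. Thus w.h.p.\ $x_m$ exists and $\mathsf w(W_m)\le a_Q+t+3\eps$. \qed

\subsection{The Bernoulli case: proof of Theorem \ref{thm:3}}\label{sec:Bern}

As in \cite{BW,CWZ}, the relevant objects are the longest zero wells. Many of them have equal lengths, so we must also account for their surroundings.

Let $\ell_*=\log L/\log(1/p)$ and fix a large number $A$. Call a zero well \emph{long} if its length is at least $\ell_*-A$. For a long well $I$, let $J_I$ be its extension on each side to the first midpoint of a $b$-cell at distance at least $\ell_*/4$.

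We will discard finitely many events whose probabilities, as $L\to\infty$, have limit superior tending to $0$ as $A\to\infty$. By first and second moment estimates for runs, we may assume the following.
\begin{itemize}
\item There are at most $C_A$ long wells. At least $n+1$ of them have length at least $\ell_*-A/2$, and none is longer than $\ell_*+A$.
\item The long wells are at distance at least $\sqrt L$ from each other and from $\partial\Om$.
\item Each component of $J_I\setminus I$ has length at most $\ell_*/2$ and contains at least $c\ell_*$ $b$-cells.
\end{itemize}
Below, the constants in $O(\cdot)$ may depend on $A$, but $C$ does not.

\textbf{1. Effective lengths.}
For a long well $I=(\alpha_-,\alpha_+)$, let $k_\pm$ solve $k''=Vk$ on the two components of $\Om\setminus I$, with $k_\pm(\alpha_\pm)=1$ and $k_\pm=0$ on $\partial\Om$. These functions decrease away from $I$, by a factor at least $\cosh\sqrt b$ across each $b$-cell. Put
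\[
a_\pm=1/|k_\pm'(\alpha_\pm)|\le C,\qquad\hat\ell_I=|I|+a_-+a_+ .
\]
Given one well, or two distant wells, the cells beyond the adjacent $b$-cells are i.i.d. So we may assume that $\int k_\pm=O(1)$. By the decay of $k_\pm$, the numbers $a_\pm$ of two distant wells converge in law to four independent copies of the corresponding variable on a half-line.

This variable has no atoms. To see this, let $a=k(0)/|k'(0)|\in(0,\infty)$ for the decaying solution on an i.i.d.\ half-line. Prepending a zero cell sends $a$ to $a+1$, and prepending a $b$-cell acts by another injective map. The mass of an atom is thus a convex combination of the masses of its two preimages. If there were atoms, the finite set of heaviest atoms would be invariant under $a\mapsto a-1$, which is impossible. The variable we need is the image of $a$ under the second map, so it has no atoms either.

The expected number of pairs of long wells is bounded. We may therefore assume that the numbers $\hat\ell_I$ differ pairwise by at least some $c_A>0$. Let $I_1,\dots,I_{n+1}$ be the long wells with the largest $\hat\ell_I$, in decreasing order.

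\textbf{2. The peaks.}
If $x$ lies in the closure of a $b$-cell, the Green function of $H$ with pole $x$ is bounded by $C$. It decreases by the factor $\cosh\sqrt b$ across each further $b$-cell. Hence $u(x)\le C\ell_*$. Outside the long wells this gives $u\le(\ell_*-A)^2/8+C\ell_*$.

On a long well, $u''=-1$, and the Wronskian identity gives
\[
u(\alpha_\pm)\pm a_\pm u'(\alpha_\pm)=a_\pm\int k_\pm=O(1).
\]
So the well contains exactly one peak, of height $\hat\ell_I^2/8+O(1)$. For large $A$ it follows that $x_k\in I_k$ for $k\le n$.

\textbf{3. The eigenfunctions.}
On a long well put $f_I=\sin(\pi(x-\alpha_-+a_-)/\hat\ell_I)$. Continue it outside by $f_I(\alpha_\pm)k_\pm$, where $f_I(\alpha_\pm)=O(\ell_*^{-1})$. The jumps of the derivative at $\alpha_\pm$ are $O(\ell_*^{-3})$, and we remove them by corrections of that size on unit intervals. We also cut $f_I$ off inside $J_I$, where $k_\pm$ is exponentially small. After normalization,
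\begin{equation}\label{eq:quasi}
\|(H-\pi^2/\hat\ell_I^2)f_I\|_2=O(\ell_*^{-7/2}),\qquad\int_If_I^2=1-o(1).
\end{equation}

Consider a zero well of length $l\ge0$, flanked by two half $b$-cells with Neumann conditions at the outer ends. Solving the equation shows that its $j$-th eigenvalue is at least $\min(b/2,\,j^2\pi^2/(l+C)^2)$. Now impose Neumann conditions at the ends of each $J_I$ and at the midpoints of all $b$-cells outside these intervals. The pieces outside the $J_I$ have no spectrum below $\pi^2/(\ell_*-A+C)^2$. Cutting $J_I$ further shows that it has at most one eigenvalue below $2\pi^2/\ell_*^2$. By \eqref{eq:quasi}, this eigenvalue is $\pi^2/\hat\ell_I^2+O(\ell_*^{-7/2})$.

Neumann bracketing and the disjointly supported test functions $f_I$ now give
\[
\lambda_k=\pi^2/\hat\ell_{I_k}^2+O(\ell_*^{-7/2}),\qquad k\le n+1 .
\]
These eigenvalues are separated by gaps of at least $c_A\ell_*^{-3}$. By \eqref{eq:quasi} and the spectral theorem, $\psi_k=\pm f_{I_k}+O(\ell_*^{-1/2})$ in $L^2$ for $k\le n$. Letting $L\to\infty$ and then $A\to\infty$ completes the proof. \qed

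\section{The constants in dimension one}\label{sec:const}

For $d=1$ we have $\mu/(2d)=\pi^2/8$ and
\[
\frac QP=\frac{\pi^2}8\,\frac{(1-|y|)(1-y^2)}{\cos^2(\pi y/2)} .
\]
Integration gives
\[
\beta_1=3-\log(2\pi^2)\approx0.0174,\qquad
\gamma_1=\beta_1-1+\frac{\log2}2+\frac{21\zeta(3)}{4\pi^2}\approx0.0034 .
\]
Since $\beta_1>0$, the correction in Theorem \ref{thm:2} moves the ratio from $\pi^2/8$ toward the value $5/4$ observed in \cite{SIAM}. The smallness of $\gamma_1$ suggests why \eqref{eq:ruleL} performs so well at computable sizes, although our theorems are asymptotic and make no claim about a given $L$.

Two questions are not settled here. Theorem \ref{thm:1} concerns the total mass of the first $n$ eigenfunctions, and does not assert that each of them occupies a single well. Also, we do not know whether \eqref{eq:ruleL} holds for Bernoulli potentials when $d\ge2$.

\end{document}
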